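# Higgs pair production in the region sensitive to the trilinear coupling: a convergent expansion at every loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the box contribution to $gg\to HH$, for which the infinite top mass approximation fails, at arbitrary order in QCD. For all diagrams with both Higgs bosons on the same top loop, we prove that the joint expansion in $p_T^2$ and $m_H^2$ converges whenever $\sqrt s\,p_T<4m_t^2-m_H^2$, apart from finitely many energies at each order. This covers every scattering angle for di-Higgs masses below 491 GeV, and hence the whole region most sensitive to the trilinear coupling. A conformal rearrangement of the same coefficients converges in the rest of phase space. The proof holds diagram by diagram in dimensional regularisation, including non-planar and infrared divergent diagrams.

## 1 Introduction

The scalar particle found at the LHC [1] has so far behaved like the Standard Model (SM) Higgs boson, but its potential remains largely untested. Around the vacuum the potential reads

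$$V(H)=\tfrac12m_H^2H^2+\tfrac1{3!}\lambda_{3H}H^3+\dots,\qquad \lambda_{3H}=\kappa\,\frac{3m_H^2}{v},\tag{1.1}$$

with $\kappa=1$ in the SM. The most direct probe of $\kappa$ is Higgs pair production in gluon fusion, where a triangle diagram proportional to $\kappa$ interferes with a box [2].

Slawinska, van den Wollenberg, van Eijk and Bentvelsen [3] analysed this process at leading order. They found that the sensitivity to $\kappa$ is concentrated at partonic energies $\sqrt s<400$ GeV. They also found that the infinite top mass approximation (EFT) misrepresents the kinematics, mainly because of the box. Adding powers of $1/m_t^2$ cannot cure this in the whole window, which contains the threshold $\sqrt s=2m_t$.

The two-loop amplitude has since been computed numerically [4], and the EFT has been taken to N$^3$LO [5]. The leading analytic method at low energy is the forward expansion, which is exact in $s/m_t^2$ and expands in $m_H^2$ and $p_T^2$ (or $t$) [6, 7]. It is used for the two-loop QCD and electroweak corrections [6–8]. Its leading term supplies the available three-loop results for the box beyond the large mass expansion [9]. In these works the range of validity is estimated from the $t$-channel threshold and tested numerically at one and two loops. We know of no proof of convergence at arbitrary loop order.

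We give such a proof. The underlying idea is Lehmann's: causality and a mass gap imply analyticity in the scattering angle [10]. His theorem does not apply as it stands [11], because gluons are massless, the amplitude is infrared divergent, and the Higgs boson is unstable. We show that the gap supplied by the top loop is enough, and that the analyticity survives in every coefficient of the expansion in $\epsilon=(4-D)/2$.

In section 2 we state the result. Section 3 proves it for a regulated integral, and section 4 removes the regulator. Section 5 derives the convergence of the forward expansion. In section 6 we turn to the dependence on $\lambda_{3H}$.

## 2 The box amplitude in gluon fusion

The amplitude for $g(p_1)g(p_2)\to H(p_3)H(p_4)$ has two form factors,

$$F_1=\kappa\,\frac{3m_H^2}{s-m_H^2}F_\triangle(s)+F_{\square1}+\dots,\qquad F_2=F_{\square2}+\dots\tag{2.1}$$

We keep only the top Yukawa coupling. By *box* we mean all QCD diagrams in which both Higgs bosons attach to the same closed top loop. They may contain any number of gluons, ghosts and further quark loops. The dots stand for diagrams with the Higgs bosons on different loops, to which we return in section 6.

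The momenta span $2+1$ dimensions. With $E=\sqrt s/2$ and $\mathbf q=(q_z,q_x)$ we write

$$p_{1,2}=(E,\pm E,0),\qquad p_{3,4}=(E\pm q_0,\pm\mathbf q).$$

The amplitude is evaluated at $q_0=0$. We treat the squared Higgs mass as a variable $\zeta$, with physical value $m_H^2$:

$$\zeta=E^2-q_z^2-q_x^2,\qquad p_T^2=q_x^2,\qquad t,u=-(E\mp q_z)^2-q_x^2.\tag{2.2}$$

Every diagram is a finite sum of scalar integrals of the same graph, with shifted dimension $D$ and integer indices $\nu_e$. The coefficients are polynomial in the external momenta [12]. For a connected graph with $N$ lines and $n$ vertices,

$$I(D,\nu)=\int_0^\infty\prod_e d\beta_e\,\beta_e^{\nu_e-1}\;\mathcal U^{-D/2}e^{-\mathcal F/\mathcal U},\qquad \mathcal F=\mathcal U\sum_e m_e^2\beta_e-s\mathcal G_s-t\mathcal G_t-u\mathcal G_u.\tag{2.3}$$

Here we used $\zeta=(s+t+u)/2$. The polynomials $\mathcal U$ and $\mathcal G_{s,t,u}$ have non-negative coefficients.

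Either the integral is scaleless and vanishes, or it converges for $s,t,u<0$ on an open set of $(D,\nu)$ and is defined elsewhere by meromorphic continuation [13]. At real $t,u<0$, the physical value is the boundary value from $\operatorname{Im}s>0$.

Let $v_i$ be the vertex to which $p_i$ attaches. Any set of lines whose removal separates $v_3$ from $v_4$ cuts the top loop at least twice. Its total mass is therefore at least $M=2m_t$. This is the only property of the box graphs that the theorem uses.

**Theorem.** *Suppose that every cut separating $v_3$ from $v_4$ has total mass at least $M$. For all $s>0$ outside a finite set depending on the graph, each Laurent coefficient in $\epsilon$ of the integral (2.3) extends from real $\mathbf q$ to a holomorphic function on*

$$\Omega_s=\left\{\mathbf q\in\mathbb C^2:\ \sqrt s\;|\operatorname{Im}\mathbf q|<M^2-\operatorname{Re}\zeta\right\}.\tag{2.4}$$

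*Near the exceptional energies the same holds after smearing in $s$.*

By eq. (2.2), the condition (2.4) is equivalent to

$$|\operatorname{Im}\mathbf q|<r(\operatorname{Re}\mathbf q),\qquad r(\boldsymbol\xi)=\sqrt{M^2+\boldsymbol\xi^2}-E.\tag{2.5}$$

In particular $\Omega_s$ is connected.

We will repeatedly use the two-constants theorem [14] in the following form. Let $W'\subset\mathbb C^2$ be a domain, $W$ a subset with compact closure in $W'$, and $V$ a non-empty open subset of $W'\cap\mathbb R^2$. There is a $\sigma\in(0,1)$ such that every bounded holomorphic $f$ obeys

$$\sup_W|f|\le\Big(\sup_V|f|\Big)^{\sigma}\Big(\sup_{W'}|f|\Big)^{1-\sigma}.\tag{2.6}$$

This follows from the one-variable theorem, applied to each variable near $V$ and then along a chain of balls. Below, $W'$ always has compact closure in $\Omega_s$, and $V$ consists of points with real $\mathbf q$ and $q_x\neq0$.

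## 3 Angular dependence of the regulated amplitude

In units $m_t=1$ and for $0<\mu\le1$, define

$$\chi_\mu(\beta)=\exp\left(-\mu\beta-\sqrt{\mu\beta}-\sqrt{\mu/\beta}\right).$$

Let $I_\mu$ be the integral (2.3) with the extra factor $\prod_e\chi_\mu(\beta_e)^2$, taken along $\beta_e=i\alpha_e$ with $\alpha_e>0$. It converges absolutely for all real momenta.

In this section $(D,\nu)$ ranges over a small complex ball on which $\operatorname{Re}(3-D)/2>N$. We show that $I_\mu$ extends holomorphically to $\Omega_s$, and that on each compact subset

$$|I_\mu|\le C\mu^{-\gamma}\tag{3.1}$$

for some $\gamma$, locally uniformly in $s$. The values of $C$ and $\gamma$ may change from line to line.

### 3.1 Reduction to three dimensions

For $\operatorname{Re}\beta_e>0$, $\mathcal U$ is the determinant of a matrix with positive definite Hermitian part. It is therefore non-zero and has bounded phase. Consider the function

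$$\mathcal U^{(3-D)/2}\prod_e\beta_e^{\nu_e-1}\chi_\mu(\beta_e).$$

Up to $N$ derivatives leave a power of $\mathcal U$ with positive real part. The function and these derivatives are thus square integrable on all planes $\operatorname{Re}\beta=\text{const}$, with norms at most $C\mu^{-\gamma}$. By the Paley–Wiener theorem and the Cauchy–Schwarz inequality, the function equals

$$\int_{\lambda_e\ge0}d^N\lambda\,\rho(\lambda)\,e^{-\sum_e\lambda_e\beta_e},\qquad \int|\rho|\le C\mu^{-\gamma}.$$

Hence $I_\mu=\int\rho J$, where $J$ is the integral of the same graph with $D=3$, $\nu_e=1$, squared masses $m_e^2+\lambda_e$ and one factor $\chi_\mu$ per line. All the estimates below are uniform in $\lambda$.

Up to a constant, $J$ is the Feynman integral in $2+1$ dimensions with propagators

$$S_e(x)=\int_0^{i\infty}\frac{d\beta\,\chi_\mu(\beta)}{(4\pi\beta)^{3/2}}\;e^{-\beta(m_e^2+\lambda_e)+x^2/4\beta},\qquad |S_e|\le C\mu^{-\gamma}.$$

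Again by Paley–Wiener, $\chi_\mu$ is the Laplace transform of a real Schwartz function supported in $[\mu,\infty)$. So $S_e$ is a real superposition of free Feynman propagators with squared masses at least $m_e^2+\mu$. The same superposition of Wightman functions is

$$S_e^+(x)=\Theta(x^0)S_e(x)+\Theta(-x^0)S_e(x)^*.$$

It is bounded and Lorentz invariant. Its Fourier transform is supported in $V^+(\sqrt{m_e^2+\mu})$, where $V^+(m)=\{k:\ k^0\ge\sqrt{m^2+\mathbf k^2}\}$.

### 3.2 Retarded functions

We use Veltman's largest time equation [15]. For a set $A$ of vertices, let $\Phi_A$ be $(-1)^{|A|}$ times a product with one factor per line:

- $S_e$ if both ends lie outside $A$,
- $S_e^*$ if both ends lie in $A$,
- $S_e^+(x_v-x_{v'})$ if the line joins $v\in A$ to $v'\notin A$.

If $v\notin A$ is the latest vertex in some frame, then $\Phi_A+\Phi_{A\cup\{v\}}=0$. Define

$$R_3=\sum_{A\not\ni v_3}\Phi_A,\qquad R_4=\sum_{A\not\ni v_4}\Phi_A.$$

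If $v_4$ is later than $v_3$ in some frame, the terms of $R_3$ cancel in pairs. Thus $R_3$ vanishes unless $x_{v_3}-x_{v_4}$ lies in the closed forward light cone. Likewise $R_4$ is supported in the backward cone.

To make the position integrals converge, choose a Schwartz function $g=1+O(|x|^k)$ whose Fourier transform is supported in the unit ball. The integer $k$ is fixed later. Set $x_{v_4}=0$ and

$$[\Phi](q_0,\mathbf q)=\int\prod_{v\ne v_4}d^3x_v\,g(\delta x_v)\;e^{-ip_1\cdot x_{v_1}-ip_2\cdot x_{v_2}+ip_3\cdot x_{v_3}}\,\Phi.$$

Then $[R_3]$ and $[R_4]$ are Fourier transforms of rapidly decreasing functions of $x_{v_3}$, supported in the two cones. Their $L^1$ norms are bounded by

$$B=C\,\delta^{-3n}\mu^{-\gamma}.\tag{3.2}$$

Now translate $A$ rigidly relative to its complement. This shows that $[\Phi_A]$ vanishes unless the net external momentum leaving $A$ lies within $n\delta$ of the sum of the spectra of the cut lines. Two kinds of non-empty sets occur in $R_3$ and $R_4$.

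1. $A$ contains neither $v_3$ nor $v_4$. The net outgoing energy is at most zero, whereas the cut lines carry at least $\sqrt\mu$. The term vanishes if $n\delta<\sqrt\mu$.
2. $A$ contains exactly one Higgs vertex $v_j$. Then $p_j$, minus some or none of $p_1,p_2$, must lie within $n\delta$ of $V^+(M)$. Adding future light-like vectors preserves $V^+(M)$, so the same must hold for $p_j$ itself. The term vanishes if $E+|q_0|+2n\delta<\sqrt{M^2+\mathbf q^2}$.

The function $\sqrt{M^2+\mathbf q^2}$ has Lipschitz constant one. For $n\delta<\sqrt\mu$ and any real $\boldsymbol\xi$ we therefore have

$$[R_3]=[R_4]=[\Phi_\emptyset]\qquad\text{for}\qquad|q_0|+|\mathbf q-\boldsymbol\xi|<r\equiv r(\boldsymbol\xi)-2n\delta.\tag{3.3}$$

### 3.3 Continuation to complex momenta

The next step is a version of the double cone theorem [16]. We derive it because we need explicit bounds. Suppose $r>0$, fix a real unit vector $\mathbf e$, and put

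$$q_0=\tfrac r2(a+b),\qquad \mathbf q=\boldsymbol\xi+\tfrac r2(a-b)\,\mathbf e.$$

Eq. (3.3) holds for real $a,b\in(-1,1)$. On the forward cone $x^0\pm\mathbf e\cdot\mathbf x\ge0$. Hence $[R_3]$ is holomorphic and bounded by $B$ in the upper half planes of $a$ and $b$, and $[R_4]$ in the lower ones.

Write $a=\tanh X$ and $b=\tanh Y$. For real $Y$, the common value (3.3) extends to $|\operatorname{Im}X|<\pi/2$ with bound $B$. The same holds with $X$ and $Y$ exchanged.

Multiply by $e^{-X^2-Y^2}$ and take the Fourier transform in both variables. Shifting either contour bounds the transform by $CBe^{-c\max(|\omega_X|,|\omega_Y|)}$ for every $c<\pi/2$. The inverse transform on the line $Y=-X$ then converges for $|\operatorname{Im}X|<\pi/4$, which is the disc $|a|<1$.

Let $f(\mathbf q)=[\Phi_\emptyset](0,\mathbf q)$, a smooth function of real $\mathbf q$. We have shown that $f(\boldsymbol\xi+ar\mathbf e)$ is holomorphic for $|a|<1$. For $|a|\le\varrho<1$ it is bounded by $C_\varrho B$, uniformly in $\mathbf e$. The homogeneous Taylor polynomials $f_j$ of $f$ at $\boldsymbol\xi$ therefore satisfy

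$$|f_j(\mathbf e)|\le C_\varrho B\,(\varrho r)^{-j}.$$

In the coordinates $q_\pm=q_z\pm iq_x$, the points $e^{i\psi}\mathbf e$ fill the torus $|q_+|=|q_-|=1$. By homogeneity the bound holds on this torus, and by the maximum principle it holds inside. The Taylor series thus continues $f$ to the bidisc

$$|q_\pm-\xi_\pm|<r(\boldsymbol\xi)-2n\delta.$$

These bidiscs are convex and invariant under complex conjugation of $\mathbf q$. If two of them meet, their intersection is connected and contains an open set of real points, so the two continuations agree.

Finally take $\boldsymbol\xi=\operatorname{Re}\mathbf q$, for which $|q_\pm-\xi_\pm|=|\operatorname{Im}\mathbf q|$. By eq. (2.5), for small enough $\delta$ the function $f$ is holomorphic and bounded by $CB$ on any given $W'$.

### 3.4 Removing the wave packets

Let $I_{\mu,\delta}=\int\rho f$, normalised as $I_\mu$. It is the average of $I_\mu$ over extra momenta of size at most $\delta$ injected at the vertices. The weight has vanishing moments of orders $1$ to $k-1$. In the Schwinger representation, momentum derivatives bring down only powers of the $\alpha_e$. Taylor's formula therefore gives, on bounded sets of real $\mathbf q$,

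$$|I_{\mu,\delta}-I_\mu|\le C\delta^k\mu^{-\gamma},$$

where $C$ and $\gamma$ may depend on $k$.

Take $\delta_j=2^{-j}c\sqrt\mu$ with $c$ small. The difference $I_{\mu,\delta_{j+1}}-I_{\mu,\delta_j}$ is at most $C2^{-kj}\mu^{-\gamma}$ on $V$. By eq. (3.2) it is at most $C2^{3nj}\mu^{-\gamma}$ on $W'$. By eq. (2.6) it is bounded on $W$ by

$$C\,2^{[3n(1-\sigma)-k\sigma]j}\,\mu^{-\gamma}.$$

Since $\sigma$ does not depend on $g$, we may choose $k>3n/\sigma$. The differences are then summable, which proves the continuation and eq. (3.1).

The convergence is locally uniform in $s$, $\mu$, $D$ and $\nu$. The continuation is therefore continuous in $(s,\mu)$ and holomorphic in $(D,\nu)$. It is even in $q_x$, so it is a holomorphic function of $(t,u)$. In the next section we use $(t,u)$ as coordinates on $\Omega_s$.

## 4 Recovering the dimensionally regularised amplitude

The bound (3.1) diverges as $\mu\to0$, and it was derived far from $D=4$. We deal with both problems through the Mellin transform

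$$\mathcal M(\Lambda)=\int_0^1d\mu\,\mu^{z-1}I_\mu,\qquad\Lambda=(z,D,\nu).$$

By section 3, $\mathcal M$ is holomorphic on $W'$ for $\Lambda$ in a small ball $\mathcal B$ with large $\operatorname{Re}z$.

### 4.1 Continuation in $\Lambda$ at real momentum transfer

Take real $t,u<0$ and $s=|s|e^{i\psi}$ with $0<\psi\le\pi$. Rotate all contours to $\arg\beta_e=\phi=(\pi-\psi)/2$. For positive $\beta_e$,

$$\operatorname{Re}\big(e^{i\phi}\mathcal F\big)=\sin\tfrac\psi2\;\big(\mathcal F|_{s=0}+|s|\mathcal G_s\big).\tag{4.1}$$

The bracket is a polynomial with positive coefficients.

We apply geometric sector decomposition [17], with $\mu$ as an additional variable. In logarithmic coordinates, divide the integration region into finitely many rational simplicial cones with two properties:

- on each cone, $\mathcal U$ and the bracket in eq. (4.1) each have a dominant monomial;
- the ratio of these two monomials, and each of $\mu\beta_e$ and $\mu/\beta_e$, stays on one side of 1.

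Parametrise each cone monomially by $y\in(0,1]^{N+1}$, scaled so that the square roots in $\chi_\mu$ have integer exponents. Then $\mathcal U$ is a monomial times a polynomial that is positive on the closed cube. Each exponential factor takes the form $\exp[-y^{\pm\mathbf m}h(y)]$, with a multi-index $\mathbf m\ge0$, $h$ smooth and $\operatorname{Re}h>0$. Such a factor is smooth on the closed cube. Each sector thus contributes

$$\int_{[0,1]^{N+1}}dy\;\prod_jy_j^{\ell_j(\Lambda)-1}\;G(y,\Lambda).\tag{4.2}$$

The $\ell_j$ are non-zero linear forms independent of the kinematics, and $G$ is smooth in $y$ and entire in $\Lambda$. By eq. (4.1), each derivative of $G$ grows at most like a power of $1/\operatorname{Im}s$.

For large $\operatorname{Re}z$ these integrals converge. Indeed, if $\ell_j$ does not contain $z$, then some $\beta_e$ tends to $0$ or $\infty$ at fixed $\mu$ as $y_j\to0$, and $G$ vanishes there to all orders.

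Integration by parts shows that eq. (4.2), divided by $\prod_j\Gamma(\ell_j)$, is entire in $\Lambda$. Let $\Pi(\Lambda)$ be the product of these Gamma functions over all sectors. Then

$$H=\mathcal M/\Pi$$

is entire in $\Lambda$, with power growth in $1/\operatorname{Im}s$. It therefore has a distributional boundary value at real $s$.

Let $H_\varphi$ be this boundary value integrated against a test function $\varphi(s)$, at fixed $t$ and $u$. It is entire in $\Lambda$ for $(t,u)\in V$. On bounded sets of $\Lambda$ it is bounded by finitely many derivatives of $\varphi$.

### 4.2 Continuation in all variables

Let $\varphi$ be supported so close to a given energy $s_0$ that $W'$ has compact closure in $\Omega_s$ throughout its support. Then $H_\varphi$ is holomorphic on $\mathcal B\times W'$, and entire in $\Lambda$ on $V$. We combine the two properties by Hartogs' argument [14].

Expand $H_\varphi$ about the centre of $\mathcal B$ in homogeneous polynomials $H_j$ in $\Lambda$. On the unit sphere, Cauchy's estimates give $|H_j|\le Cr_0^{-j}$ on $W'$ for some $r_0>0$. They also give $|H_j|\le C_RR^{-j}$ on $V$ for every $R$. Eq. (2.6) then yields

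$$|H_j|\le C\big(R^\sigma r_0^{1-\sigma}\big)^{-j}\qquad\text{on }W.$$

Since $R$ is arbitrary, $H_\varphi$ is entire in $\Lambda$ and holomorphic on $W$. It is still bounded by finitely many derivatives of $\varphi$.

For $(D,\nu)$ in the convergence domain of eq. (2.3) and $\operatorname{Im}s>0$, dominated convergence gives $I_\mu\to I$ as $\mu\to0$. Consequently

$$I(D,\nu)=\operatorname{Res}_{z=0}\;\Pi(\Lambda)H(\Lambda).\tag{4.3}$$

The right-hand side is a finite sum of $z$-derivatives of $H$. Its coefficients are meromorphic in $(D,\nu)$ and independent of the kinematics. Eq. (4.3) therefore holds for all $(D,\nu)$ by continuation. Cauchy's formula shows that each Laurent coefficient of $I$, smeared with $\varphi$, is holomorphic on $W$ and obeys the same kind of bound. This is the smeared form of the theorem.

### 4.3 Fixed energy

We use one more standard fact. The Laurent coefficients of a Feynman integral continue analytically along all paths avoiding the zeros of a non-zero polynomial $\mathcal L(s,t,u)$, the Landau variety [18]. There are only finitely many $s_0$ for which $\mathcal L(s_0,t,u)$ vanishes identically.

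For any other $s_0$, choose $V$ and an interval around $s_0$ on which $\mathcal L\ne0$. Take $\varphi=\varphi_0(s)e^{i\omega s}$, with $\varphi_0$ supported in this interval. The smeared coefficient grows at most like a fixed power of $\omega$ on $W'$, and decays faster than any power on $V$. By eq. (2.6) it decays faster than any power on $W$.

Fourier inversion then gives a function that is smooth in $s$ near $s_0$ and holomorphic on $W$. Letting $W$ exhaust $\Omega_{s_0}$ completes the proof. $\square$

## 5 Convergence of the forward expansion

Up to normalisation, $F_{\square1}$ and $F_{\square2}$ are the sum and difference of two amplitudes: one with both gluons polarised in the scattering plane, and one with both polarised normal to it. These polarisation vectors do not depend on $\mathbf q$, so the theorem applies to both form factors.

Mass counterterms raise the indices $\nu_e$. The remaining renormalisation and the infrared subtraction multiply lower orders by functions of $s$. The theorem therefore also holds for the finite remainders.

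Rotational and Bose symmetry make the form factors even in $q_x$ and in $q_z$. They are thus holomorphic functions of $\zeta$ and $w=q_x^2$. From now on $s>4m_H^2$ is not one of the exceptional energies, and

$$\Delta=4m_t^2-m_H^2.$$

We use $m_t=173$ GeV and $m_H=125$ GeV, although the derivations need only $\Delta\ge4m_H^2$.

The Taylor coefficients at $w=\zeta=0$ are those obtained in practice by expanding the integrand. To see this, note that $(\mathcal G_t+\mathcal G_u)/\mathcal U$ is the effective resistance between $v_3$ and $v_4$ when line $e$ has resistance $\beta_e$. The two arcs of the top loop bound it by $\sum_em_e^2\beta_e/(4m_t^2)$. The positivity used in section 4.1 therefore persists for $t,u<4m_t^2$, and eq. (4.2) may be differentiated under the integral sign at $t=0$.

The expansions in $(t,m_H^2)$ and $(p_T^2,m_H^2)$ determine each other order by order. Our statements refer to the latter.

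With $K^2=E^2-\zeta$ we have $q_z^2=K^2-w$, so that

$$|\operatorname{Im}\mathbf q|^2=\tfrac12\big(|K^2-w|+|w|-\operatorname{Re}K^2\big)\le|w|+(\operatorname{Im}K)^2.\tag{5.1}$$

### 5.1 Expansion at the physical Higgs mass

For $\zeta=m_H^2$, eqs. (2.4) and (5.1) describe an ellipse in $w$ with foci $0$ and $K^2$ and left vertex $-\Delta^2/s$. The series in $p_T^2$ thus has radius of convergence at least $\Delta^2/s$. In terms of the scattering angle, $w=K^2\sin^2\theta$, the ellipse is

$$|\operatorname{Im}\theta|<\eta,\qquad\sinh\eta=\frac{2\Delta}{\sqrt{s(s-4m_H^2)}}.\tag{5.2}$$

This is the ellipse that Lehmann's formula [10] would assign to a stable particle of mass $m_H$ with a continuum starting at $2m_t$.

### 5.2 Joint expansion in $p_T^2$ and $m_H^2$

Take a physical point with $\sqrt s\,p_T<\Delta$. We show that the closed bidisc $|w|\le p_T^2$, $|\zeta|\le m_H^2$ lies in the domain (2.4). Write $\zeta_R=\operatorname{Re}\zeta$.

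First suppose $E^2\ge\frac43m_H^2$. Since $(\operatorname{Re}K)^2\ge E^2-\zeta_R$,

$$s(\operatorname{Im}K)^2=\frac{E^2(\operatorname{Im}\zeta)^2}{(\operatorname{Re}K)^2}\le\frac{E^2(m_H^4-\zeta_R^2)}{E^2-\zeta_R}\le8m_H^2\,(m_H^2-\zeta_R).$$

Because $8m_H^2\le2\Delta$, the last expression is at most

$$2\Delta(m_H^2-\zeta_R)\le(4m_t^2-\zeta_R)^2-\Delta^2.$$

Eq. (5.1) now gives $s|\operatorname{Im}\mathbf q|^2<(4m_t^2-\zeta_R)^2$, as required.

If instead $E^2<\frac43m_H^2$, then $p_T^2<m_H^2/3$. Also $(\operatorname{Im}K)^2\le m_H^2/2$, since $\operatorname{Re}K^2\ge0$. Hence $s|\operatorname{Im}\mathbf q|^2\le\frac{40}9m_H^4<\Delta^2$, which again suffices.

We conclude that **at every order in $\alpha_s$, the double series in $p_T^2$ and $m_H^2$ converges absolutely and geometrically for**

$$\sqrt s\;p_T<4m_t^2-m_H^2.\tag{5.3}$$

Since $p_T^2\le s/4-m_H^2$, this includes every scattering angle when

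$$s<2m_H^2+2\sqrt{m_H^4+\Delta^2}\simeq(491.7\ \text{GeV})^2.\tag{5.4}$$

Table 1 lists the relevant values.

| $\sqrt s$ [GeV] | $p_T^{\max}$ [GeV] | $\Delta/\sqrt s$ [GeV] | $s\,(p_T^{\max})^2/\Delta^2$ | $e^{4\eta}$ |
|---|---|---|---|---|
| 300 | 83 | 347 | 0.057 | $5.2\times10^3$ |
| 350 | 122 | 297 | 0.17 | $6.5\times10^2$ |
| 400 | 156 | 260 | 0.36 | $1.7\times10^2$ |
| 450 | 187 | 231 | 0.65 | 64 |
| 600 | 273 | 173 | 2.5 | 11 |
| 1000 | 484 | 104 | 22 | 2.3 |

*Table 1. Values from eqs. (5.2) and (5.3), valid at every loop order. Where it is below one, the fourth column bounds the asymptotic convergence ratio of the $p_T^2$ series of section 5.1 at all angles. The last column is used in section 6.*

At fixed real $\theta$ one has $|\operatorname{Im}\mathbf q|=|\operatorname{Im}K|$, so the same two estimates apply with $w=0$. The small Higgs mass expansion [19], organised at fixed angle, therefore converges at high energies as well.

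### 5.3 The remaining phase space

Take any physical point, with $m_T^2=p_T^2+m_H^2\le E^2$. Consider the line $(w,\zeta)=h\,(p_T^2,m_H^2)$. The Taylor series in $h$ is the forward expansion, ordered by total degree. Putting $h=\sin^2\vartheta$ gives

$$q_x=p_T\sin\vartheta,\qquad q_z^2=(E^2-m_T^2)+m_T^2\cos^2\vartheta.$$

For complex $a$ and $b$, the triangle inequality gives $(\operatorname{Im}\sqrt{a^2+b^2})^2\le(\operatorname{Im}a)^2+(\operatorname{Im}b)^2$. With $Y=\sinh|\operatorname{Im}\vartheta|$ we obtain

$$|\operatorname{Im}\mathbf q|\le m_TY,\qquad\operatorname{Re}\zeta\le m_H^2(1+Y^2).$$

The point therefore lies in $\Omega_s$ whenever

$$\sqrt s\,m_TY+m_H^2Y^2<\Delta.\tag{5.5}$$

This condition describes an ellipse in $h$ with foci $0$ and $1$. Let $\omega(h)$ map it conformally onto the unit disc, with $\omega(0)=0$. Then

$$F_{\square i}=\sum_{j\ge0}b_j\,\omega(1)^j$$

converges geometrically, because $|\omega(1)|<1$. Each $b_j$ is a linear combination of the orders $0,\dots,j$ of the forward expansion.

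Conformal maps are an established tool for extending expansions of Feynman integrals [20]. Eq. (5.5) supplies a domain for which the procedure is guaranteed to converge at any loop order and any $p_T$.

## 6 Dependence on $\lambda_{3H}$

The triangle term $T=3m_H^2F_\triangle/(s-m_H^2)$ does not depend on the angle. The triangle and box contributions to the virtual cross-section are proportional to

$$\kappa^2|T|^2+2\kappa\operatorname{Re}\big(T^*\langle F_{\square1}\rangle\big)+\big\langle|F_{\square1}|^2+|F_{\square2}|^2\big\rangle,\tag{6.1}$$

where $\langle\cdot\rangle$ is the average over $\cos\theta$. Below the energy (5.4), the series of section 5.2 converges uniformly in the angle and can be integrated term by term. This gives the coefficients in eq. (6.1), for any $\kappa$, at each order in $\alpha_s$.

The result also applies when the amplitude is evaluated numerically, point by point. Both averaged functions in eq. (6.1) are even in $\cos\theta$ and holomorphic in the ellipse (5.2). For the squared moduli we continue them as $F(c)\,F(c^*)^*$, with $c=\cos\theta$.

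The $2j$-point Gauss–Legendre rule needs only $j$ distinct angles. Its error is $O(e^{-4j\eta'})$ for every $\eta'<\eta$ [21]. For $\sqrt s\le400$ GeV, the error bound thus improves asymptotically by a factor of about 170 or more per additional angle, independently of the loop order.

The restriction to a common top loop cannot be dropped. When the Higgs bosons attach to different loops, they can be separated by cutting gluons only. The two-loop double triangle has a pole at $t=0$, that is at $w=-m_H^4/s$, which lies inside the ellipse (5.2). These diagrams are treated separately in existing calculations [22].

## 7 Conclusions

Ref. [3] located the sensitivity to the trilinear coupling at $\sqrt s<400$ GeV and showed at leading order that the EFT does not describe the box. We have proved that the forward expansion does describe it throughout that region, and up to 491 GeV, at every order in QCD. Beyond that energy the same coefficients determine the box through a convergent conformal series. In particular, the three-loop results of ref. [9] are the first terms of convergent expansions.

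The form of the analyticity domain goes back to Jost, Lehmann and Dyson [10]. What is new here is its validity for infrared divergent, dimensionally regularised diagrams with massless lines, and the resulting convergence statements.

The result has three limitations. It concerns the virtual $2\to2$ amplitude and not real emission. It bounds rates of convergence but not the constants multiplying them, so it gives no numerical error for a particular truncation. Finally, we do not claim that the radius is optimal. The $t$-channel threshold lies further away, at $w=-4m_t^2-\Delta^2/s$, and numerical studies [7, 8] suggest that the unmapped series remains convergent beyond eq. (5.3) at high energy. Whether that holds at all loop orders remains open.
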